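\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{Minimax model selection for linear contextual bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
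\maketitle

\begin{abstract}
A linear contextual bandit of dimension $d$ with a fixed number of actions can be played for $T$ rounds with a regret of order $\sqrt{dT}$, up to logarithms. Foster, Krishnamurthy and Luo asked whether this remains possible when the learner is given several linear models and $d$ is the unknown dimension $d_*$ of the smallest correct one. Earlier general guarantees are of order $d_*^{1/3}T^{2/3}$, $T^{3/4}+\sqrt{d_*T}$ or $d_*\sqrt T$.

We answer the question positively. With $K$ actions, a polynomial-time procedure has regret $\sqrt{Kd_*T}$ up to one logarithmic factor. This holds for every sequence of contexts fixed in advance, with no eigenvalue condition. The amount of exploration is selected by a regularized criterion, whose regularization function is the level at which its quadratic part overtakes its noise. The same procedure adapts to an unknown Hilbert norm, smoothness or approximation error. We also show that the result fails for nonlinear models, and for contexts that react to the learner.
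\end{abstract}

\textbf{Keywords:} Model selection, regularization, contextual bandits, quadratic functionals.

\section{Introduction}\label{sec:intro}

Let $\cX$ be a set of contexts, let $[K]=\{1,\ldots,K\}$ be a set of $K\geq2$ actions and let $T\geq2$. A sequence $x_1,\ldots,x_T\in\cX$ is fixed in advance and hidden from the learner. The rewards are independent random vectors $Y_1,\ldots,Y_T\in[0,1]^K$ with $\E Y_t(a)=f^*(x_t,a)$, for an unknown function $f^*$. In round $t$ the learner sees $x_t$, picks an action $a_t$ and observes $Y_t(a_t)$ only. Its performance is measured by the regret
\[
\Reg=\sum_{t=1}^T\Big(\max_{a}f^*(x_t,a)-f^*(x_t,a_t)\Big).
\]
The usual stochastic setup, in which the pairs $(x_t,Y_t)$ are i.i.d., is covered by conditioning on the contexts. Our upper bounds hold in deviation.

Learning is possible only if $f^*$ has some structure, and the most studied structure is linearity. Given a feature map $\phi:\cX\times[K]\to\R^d$ with $\norm{\phi}_2\leq1$, we call
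\begin{equation}\label{eq:model}
F=\big\{\inr{\theta,\phi(\cdot,\cdot)}:\norm{\theta}_2\leq T\big\}
\end{equation}
a linear model of dimension $d$. Any other polynomial bound on $\norm{\theta}_2$ would only change constants. When $f^*$ is known to belong to $F$ and $K$ is fixed, the minimax regret is $\sqrt{dT}$ up to logarithmic factors, for $d\leq T$ (cf.\ \cite{Auer,CLRS,FR}).

In practice the right features are not known. One has a list of linear models $F_1,\ldots,F_M$ of dimensions $d_1,\ldots,d_M$, often nested. One would like to pay only for
\[
d_*=\min\{d_m:f^*\in F_m\}.
\]

\subsection{Model selection and exploration}

In regression this is a classical task, solved by adding to the empirical risk a penalty that reflects the complexity of each model \cite{BBM}. A bandit learner must also decide how much to explore. If it explores enough to learn the large models, it has already lost too much when a small model is correct. If it explores only enough for the small ones, it may never notice that they are wrong. The goal can be stated as follows.

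\begin{Definition}\label{def:adaptive}
A learner, which is given the feature maps, $T$ and $\delta\in(0,1)$, performs \textbf{minimax model selection} if, for every $f^*\in F_1\cup\cdots\cup F_M$, with probability at least $1-\delta$,
\[
\Reg\leq \mathrm{poly}\big(K,\log(MT/\delta)\big)\sqrt{d_*T}.
\]
\end{Definition}

Foster, Krishnamurthy and Luo \cite{FKL19} asked whether such a learner exists for nested models and i.i.d.\ contexts. They then posed the question for general classes as an open problem \cite{FKL20}. Their paper \cite{FKL19} is the closest to ours. Under a lower bound on the eigenvalues of the covariance of the features, it obtains the regrets $d_*^{1/3}T^{2/3}$ and $T^{3/4}+\sqrt{d_*T}$. Here and in the rest of this discussion we omit $K$ and logarithms. We keep its central observation: the error of a model can be estimated from fewer observations than it takes to learn a better one.

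Methods that combine base learners \cite{ALNS,Pac,Cut} need no eigenvalue condition, and give $d_*\sqrt T$. For the choice between a context-free model and one linear model, the optimal rates are reached in \cite{CMB} when the features of every action are well spread, and slower rates are obtained in \cite{MK} without this condition. The bounds of \cite{GSR,KPA} have the desired leading term, together with terms that depend on how well $f^*$ is separated from the wrong models, so they are not uniform in $f^*$.

There are negative results as well. Zhu and Nowak \cite{ZN} show that, for large action sets, an unknown dimension has a polynomial price, so Definition~\ref{def:adaptive} has to allow a power of $K$. Marinov and Zimmert \cite{MZ} rule out model selection for general policy classes, against adaptive adversaries and, in the stochastic setup, for proper learners. These results do not apply to the question of \cite{FKL19}, which to our knowledge has remained open.

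\subsection{The approach followed in this paper}

Our choice of regularization parallels the principle of Deswarte and Lecu\'e \cite{DL}, which builds on \cite{BBM,LM}. They split an empirical criterion into a quadratic process and a noise process. In each model they find the level at which the first overtakes the second, and they use this fixed point itself, rather than a convenient upper bound, as the regularization function. The regularized criterion then does not overshoot the true model, and it costs no more than the noise does. They apply the principle to regression over $\ell_1$-balls of unknown radius. Here a similar fixed point enters the choice of the exploration rate.

Suppose that a forecaster predicts the rewards with cumulative squared error $\cE$. The inverse gap weighting rule of \cite{AL,FR}, run with a parameter $\gamma$, has regret at most of order $KT/\gamma+\gamma\cE$. Standard forecasters achieve $\cE\lesssim d_*$ without knowing $d_*$, so the whole difficulty is in choosing $\gamma$.

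We start with a small guess $D$ for $\cE$ and take $\gamma=\sqrt{KT/D}$. We raise the guess when a regularized estimate of $\cE$ exceeds it. If $\Psi$ is the regularization attached to the true model, an error of size $\Psi$ can go unnoticed, and the regret is of order
\begin{equation}\label{eq:heuristic}
\sqrt{KT}\Big(\sqrt D+\frac{\Psi}{\sqrt D}\Big).
\end{equation}
For the first guesses this is linear in $\Psi$. We therefore need $\Psi\lesssim\sqrt{d_*}$.

Consider a noisy observation $Z=u+\xi$ of a vector $u$ in a subspace of dimension $d$, and let $P$ be the projection onto that subspace. For least squares, the noise process at squared radius $A$ has size $\sqrt{Ad}$, and the fixed point is $A\sim d$. This is too large. In $\inr{Z,PZ}$, the term of order $d$ comes from the diagonal sum $\sum_iP_{ii}\xi_i^2$. We cannot subtract its mean, because the variances are unknown, but we can delete the diagonal. The statistic $\sum_{i\neq j}P_{ij}Z_iZ_j$ has
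\[
\text{quadratic part } A=\sum_i(1-P_{ii})u_i^2
\qquad\text{and noise of size }\sqrt{A+d}.
\]
Its fixed point is $A\sim\sqrt d$, which is what \eqref{eq:heuristic} requires.

Statistics without diagonal terms are well known. They serve to estimate signal strength \cite{KV,FKL19} and to test with many instruments \cite{MS}. Testing against a collection of models at the scale $\sqrt d$ is studied in \cite{BHL}. What makes these tools sufficient here is the way they are combined with the exploration rule.
\begin{itemize}
\item There is no uniform exploration. The error is measured with the inverse gap weights themselves, so that an action is examined only as accurately as its apparent gap requires.
\item The matrix $P$ is built from the features of all actions, played or not. The quadratic part then sees the error everywhere except in about $2d$ rounds of high leverage. We give these rounds up, at a cost of $1$ each rather than $\gamma$ each. No covariance has to be estimated.
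\item The weights are capped at several levels. This prevents an approximation error from being multiplied by a large $\gamma$.
\end{itemize}

\subsection{The procedure; main results}\label{sec:procedure}

We describe the procedure for arbitrary feature maps $\phi_m:\cX\times[K]\to H_m$, $m\in[M]$, with values in Hilbert spaces. They need not be nested. Set
\[
L=\big\lceil15\log(5MT^3/\delta)\big\rceil,
\qquad
\cT=\{2^{-i}:0\leq i\leq\lceil\log_2T\rceil\}.
\]
The learner works in phases $j=0,1,\ldots$, and phase $j$ uses the guess $D_j=4^jL$. A phase with guess $D$ that starts in round $t_0$ ignores all earlier data and sets $\gamma=\sqrt{KT/D}$. Each of its rounds has four steps.

\paragraph{1. Forecast.} Let $S_t$ be the set of earlier rounds of the phase that received the label $0$ in Step~3, and write $y_s=Y_s(a_s)$. For each $m$ and $a$, let $\hat\theta$ minimize
\[
\sum_{s\in S_t}\big(y_s-\inr{\theta,\phi_m(x_s,a_s)}\big)^2+\inr{\theta,\phi_m(x_t,a)}^2+\norm{\theta}^2,
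\]
and let $\hat f_{m,t}(a)$ be $\inr{\hat\theta,\phi_m(x_t,a)}$ clipped to $[0,1]$. This is the forecaster of \cite{Vovk,AW}. Let $\hat f_t\in[0,1]^K$ be the average of the $\hat f_{m,t}$ with weights proportional to $\exp\big(-\frac12\sum_{s\in S_t}(y_s-\hat f_{m,s}(a_s))^2\big)$.

\paragraph{2. Play.} Let $\hat a_t$ be the first maximizer of $\hat f_t$ and let $\Delta_t(a)=\hat f_t(\hat a_t)-\hat f_t(a)$. Draw $a_t$ from the distribution $p_t$ that gives mass $1/(K+\gamma\Delta_t(a))$ to each $a\neq\hat a_t$ and the remaining mass to $\hat a_t$. For $\tau\in\cT$, the capped weights
\begin{equation}\label{eq:q}
q_t^\tau(a)=\frac1{K/\tau+\gamma\Delta_t(a)}
\qquad\text{satisfy}\qquad
q_t^\tau(a)\leq\min\big(p_t(a),\tau/K\big).
\end{equation}

\paragraph{3. Label.} Draw an independent label $\omega_t$. It equals $0$ with probability $1/2$, and each $g\in[L]$ with probability $1/(2L)$.

\paragraph{4. Check.} Let $n$ be the current round. For $m\in[M]$, $\tau\in\cT$ and a group $g\in[L]$, put $I_g=\{t_0\leq t\leq n:\omega_t=g\}$. Define a symmetric matrix $P$ on $\R^{I_g\times[K]}$ by
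\begin{equation}\label{eq:P}
\inr{v,(\Id-P)v}=\min_{\theta\in H_m,\,\alpha\in\R}\bigg\{\sum_{t\in I_g,\,a}\Big(v_t(a)-\sqrt{q_t^\tau(a)}\big(\inr{\theta,\phi_m(x_t,a)}+\alpha\hat f_t(a)\big)\Big)^2+\tau\norm{\theta}^2\bigg\}.
\end{equation}
Lemma~\ref{lem:P} gives an explicit formula for $P$ and shows that $0\preceq P\preceq\Id$. Denote its $K\times K$ blocks by $P_{st}$. The criterion and its regularization are
\begin{equation}\label{eq:criterion}
U_g=\sum_{s\neq t\in I_g}\inr{Z_s,P_{st}Z_t},
\qquad
\Psi_g=64+6\sqrt{\tr P},
\end{equation}
where
\[
Z_t(a)=\one\{a_t=a\}\,\frac{\sqrt{q^\tau_t(a)}}{p_t(a)}\,\big(Y_t(a)-\hat f_t(a)\big).
\]
Group $g$ \emph{objects} if $U_g-\Psi_g>D/L$. An \emph{alarm} is raised if, for some pair $(m,\tau)$, at least $L/2$ groups object. The next phase then starts in round $n+1$. The vote among groups is the median device of \cite{NY}.

\medskip
All steps use only inner products of features and matrices of size at most $KT$. The number of operations is therefore polynomial in $K$, $M$, $T$ and $L$. Throughout, $C$ denotes an absolute constant, which we have not tried to optimize. Our main result is the following.

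\begin{Theorem}\label{thm:main}
Let $F_1,\ldots,F_M$ be linear models as in \eqref{eq:model}, and run the procedure with the feature maps $T^2\phi_m$. For every sequence of contexts and every $f^*\in F_1\cup\cdots\cup F_M$, with probability at least $1-\delta$,
\[
\Reg\leq C\sqrt{Kd_*T\log(MT/\delta)}+Cd_*\log^2(MT/\delta).
\]
In particular $\Reg\leq C\sqrt{Kd_*T}\,\log(MT/\delta)$, so the procedure performs minimax model selection.
\end{Theorem}

The leading term has the form of the bound obtained in \cite{FR} for a known model. At $d_*=T^{1/4}$, the three general guarantees quoted above are all of order $T^{3/4}$, while Theorem~\ref{thm:main} gives $T^{5/8}$. An infinite list with $d_1<d_2<\cdots$ is handled by discarding the models of dimension larger than $T$. The exponents of $d_*$ and $T$ are optimal. We do not claim this for the exponent of $K$ or for the logarithms.

Theorem~\ref{thm:main} follows from an oracle inequality that assumes nothing about $f^*$. For weights $w_t(a)\geq0$ with $\sum_aw_t(a)\leq1$ for every $t$, let
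\[
\Sigma_m(w)=\sum_{t\leq T,\,a}w_t(a)\,\phi_m(x_t,a)\otimes\phi_m(x_t,a).
\]
Taking suprema over such weights, we measure the complexity of model $m$ by
\[
N_m=\sup_w\,\tr\big[\Sigma_m(w)(\Id+\Sigma_m(w))^{-1}\big],
\qquad
\Gamma_m=\sup_w\,\log\det\big(\Id+\Sigma_m(w)\big).
\]
Note that $N_m\leq\min(\Gamma_m,\dim H_m)$. The approximation error of the model is
\[
b_m=\min_{\theta\in H_m}\bigg\{\sum_{t=1}^T\max_a\big(f^*(x_t,a)-\inr{\theta,\phi_m(x_t,a)}\big)^2+\norm{\theta}^2\bigg\}.
\]
The learner knows none of these quantities.

\begin{Theorem}\label{thm:oracle}
For all feature maps, every sequence of contexts and every $f^*$, with probability at least $1-\delta$,
\begin{equation}\label{eq:oracle}
\Reg\leq C\min_m\Big\{\sqrt{KT\big(\Gamma_m+L(N_m+1)+L^2b_m\big)}+L^2(N_m+1)\Big\}.
\end{equation}
In particular, on the same event,
\begin{equation}\label{eq:oracle2}
\Reg\leq CL\min_m\sqrt{KT(1+\Gamma_m+b_m)}.
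\end{equation}
\end{Theorem}

\begin{Remark}[Unbounded rewards]
In \cite{FKL19} the features and the noise are subgaussian rather than bounded. Clip the rewards at a level of order $\sqrt{\log(KT/\delta)}$, rescale them to $[0,1]$ and add a constant feature. For contexts in an event of probability $1-\delta$, clipping changes every mean by at most $1/T$, and the features of the correct model have polynomially bounded norms. Theorem~\ref{thm:oracle} therefore gives $\sqrt{Kd_*T}$ up to logarithms in that setup too.
\end{Remark}

Two assumptions are used in Theorem~\ref{thm:main}: the models are linear, and the contexts do not react to the learner. Neither can be dropped.

\begin{Proposition}\label{prop:lower}
Let $K=2$ and $1\leq n\leq T$. In each of the two setups below, there are a class $F$ and a function $f_0\in F$ with the following property. Every learner whose expected regret is at most $n/32$ when $f^*=f_0$ has expected regret at least $3T/32$ for some $f^*\in F$.
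\begin{enumerate}
\item The contexts are i.i.d., and $F$ is finite with $\log|F|\leq n\log(16T^2)$.
\item The class $F$ lies in a linear model of dimension $n+1$, and each context is a function of the past actions.
\end{enumerate}
\end{Proposition}

Write $d$ for the logarithm of twice the cardinality in the first setup, and for the dimension in the second. Suppose that a learner had expected regret $d^\alpha T^{1-\alpha}$, up to logarithms, on both $\{f_0\}$ and $F$, for some $\alpha\in(0,1]$. We could take $n$ of order $T^{1-\alpha}$, up to logarithms, and the regret on $F$ would be $T^{1-\alpha^2+o(1)}$. This contradicts the proposition. The second construction is close to the adaptive adversary of \cite{MZ}. The first shows that, for general classes with i.i.d.\ contexts, improper learners do not escape the negative answer of \cite{MZ}.

Section~\ref{sec:proof} proves the two theorems. Section~\ref{sec:technical} contains two elementary lemmas and the proof of Proposition~\ref{prop:lower}. Section~\ref{sec:nonparametric} treats an unknown norm and an unknown smoothness.

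\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:oracle}}\label{sec:proof}

We prove two facts about a single phase. No alarm occurs if the guess is large enough. And, whatever the guess, little regret is incurred before the alarm. Section~\ref{sec:proba} builds an event on which the random processes are controlled. Section~\ref{sec:deterministic} derives the two facts on this event and sums over the phases.

Let $m^*$ attain the minimum in \eqref{eq:oracle}. This index is not random. We write $N$, $\Gamma$, $b$ for $N_{m^*}$, $\Gamma_{m^*}$, $b_{m^*}$.

\subsection{Probabilistic control of one phase}\label{sec:proba}

Fix a starting round $t_0$, a guess $D$ and a level $\tau^*\in\cT$. We study the \emph{unstopped phase}, which runs from $t_0$ to $T$ and ignores its alarms. The randomness of round $t$ consists of $\omega_t$, $Y_t$ and a uniform variable used to draw $a_t$ from $p_t$. All these variables are independent. Put
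\[
h_t(a)=f^*(x_t,a)-\hat f_t(a),
\qquad
\cE=\sum_{t=t_0}^T\sum_ap_t(a)h_t(a)^2,
\]
and denote the conditional regret of round $t$ by
\[
\ell_t=\max_af^*(x_t,a)-\sum_ap_t(a)f^*(x_t,a)\in[0,1].
\]
The quantities $p_t$, $h_t$ and $\ell_t$ are determined by the rounds before $t$.

\subsubsection{Control of the forecasting error}

\begin{Proposition}\label{prop:forecast}
With probability at least $1-2e^{-L}$, one has $\cE\leq12(b+\Gamma+3L)$.
\end{Proposition}

\begin{proof}
We use two classical bounds, valid for every sequence of features $\varphi_t$ and responses $y_t\in[0,1]$. First, for every $\theta$, the cumulative squared loss of the forecaster of \cite{Vovk,AW} is at most
\[
\sum_t(y_t-\inr{\theta,\varphi_t})^2+\norm{\theta}^2+\log\det\Big(\Id+\sum_t\varphi_t\otimes\varphi_t\Big)
\]
(see also \cite[Section~11.8]{CBL}). This applies in a Hilbert space by restriction to the span of the features, and clipping can only reduce the loss. Second, the exponentially weighted average of $M$ forecasts in $[0,1]$, with rate $1/2$, loses at most $2\log M$ more than each of them \cite[Section~3.3]{CBL}.

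Let $\theta$ attain the minimum that defines $b$. In the sums below, $t$ ranges over the rounds of the unstopped phase with label $0$. Write
\[
\bar h_t=h_t(a_t),\qquad
e_t=f^*(x_t,a_t)-\inr{\theta,\phi_{m^*}(x_t,a_t)},\qquad
\varepsilon_t=y_t-f^*(x_t,a_t).
\]
The two bounds give $\sum(\varepsilon_t+\bar h_t)^2\leq\sum(\varepsilon_t+e_t)^2+\norm\theta^2+\Gamma+2\log M$, that is,
\begin{equation}\label{eq:qm}
\sum\bar h_t^2\leq\sum e_t^2+\norm\theta^2+\Gamma+2\log M+2\sum\varepsilon_t(e_t-\bar h_t).
\end{equation}
Given the past, $a_t$ and $\omega_t$, the variable $\varepsilon_t$ is centered and lies in an interval of length $1$. By Hoeffding's lemma,
\[
\E\exp\Big(\sum\varepsilon_t(e_t-\bar h_t)-\frac18\sum(e_t-\bar h_t)^2\Big)\leq1.
\]
So, with probability at least $1-e^{-L}$, the last term of \eqref{eq:qm} is at most $\frac12\sum(e_t^2+\bar h_t^2)+2L$. Since $\log M\leq L$, we get $\sum\bar h_t^2\leq3b+2\Gamma+8L$.

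The variable $\one\{\omega_t=0\}h_t(a_t)^2$ lies in $[0,1]$ and has conditional mean $\frac12\sum_ap_t(a)h_t(a)^2$. By Lemma~\ref{lem:martingale}, $\cE\leq4\sum\bar h_t^2+4L$ with probability at least $1-e^{-L}$. The claim follows.
\end{proof}

\subsubsection{Control of the regularized criterion}

Consider a triple $(n,m,\tau)$ with $t_0\leq n\leq T$, a group $g$ and the corresponding matrix $P$. Let $u_t(a)=\sqrt{q_t^\tau(a)}\,h_t(a)$ for $t\in I_g$, and set
\[
A_g=\sum_{t\in I_g}\inr{u_t,(\Id-P_{tt})u_t},
\qquad
B_g=\inr{u,(\Id-P)u}.
\]
Since $0\preceq P\preceq\Id$, the number $B_g$ and every term of $A_g$ are nonnegative. We say that $g$ is \emph{regular} for the triple if
\begin{equation}\label{eq:regular}
\frac12A_g-\frac32B_g-2\Psi_g\;\leq\;U_g-\Psi_g\;\leq\;\frac32A_g.
\end{equation}

\begin{Proposition}\label{prop:criterion}
With probability at least $1-MT^2e^{-L/15}$, every triple has fewer than $L/4$ irregular groups.
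\end{Proposition}

\begin{proof}
Condition on all the labels and on the randomness of the rounds with label $0$. The contexts are fixed, the alarms are ignored, and the forecaster uses only rounds with label $0$. Hence all the $\hat f_t$, $p_t$, $q_t^\tau$ and $P$ are now deterministic, and the rounds with a nonzero label are independent. The rest of the proof is conditional.

Fix a triple and a group, and drop the index $g$. We have $\E Z_t=u_t$. At most one coordinate of $Z_t$ is nonzero, so $\E Z_tZ_t^\top$ is diagonal. Its entries are at most $q_t^\tau(a)/p_t(a)\leq1$. The vectors $\xi_t=Z_t-u_t$ are thus independent and centered, with covariance matrices at most $\Id$.

Let $P'$ be the block diagonal part of $P$ and let $P^\circ=P-P'$. Since $P^\circ=(\Id-P')-(\Id-P)$, we have $\inr{u,P^\circ u}=A-B$, and
\[
U=(A-B)+2\inr{P^\circ u,\xi}+2\sum_{s<t}\inr{\xi_s,P_{st}\xi_t}.
\]
The matrices $\Id-P'$ and $\Id-P$ lie between $0$ and $\Id$, so they dominate their squares. Therefore
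\[
\norm{P^\circ u}_2^2\leq2\norm{(\Id-P')u}_2^2+2\norm{(\Id-P)u}_2^2\leq2(A+B).
\]
The linear term and the terms indexed by the pairs $s<t$ are centered and pairwise uncorrelated. Also $\E\inr{\xi_s,P_{st}\xi_t}^2\leq\norm{P_{st}}_{\rm F}^2$, where $\norm{\cdot}_{\rm F}$ is the Frobenius norm. As $\norm{P}_{\rm F}^2\leq\tr P$, we obtain
\[
\E U=A-B,\qquad \mathrm{Var}(U)\leq8(A+B)+2\tr P.
\]
By Chebyshev's inequality, with probability at least $15/16$,
\[
|U-(A-B)|\leq\sqrt{128(A+B)}+\sqrt{32\tr P}\leq\frac{A+B}2+\Psi.
\]
The last inequality is the reason for the choice of $\Psi$ in \eqref{eq:criterion}, and the display implies \eqref{eq:regular}.

For a given triple, the $L$ groups use disjoint sets of rounds and are independent. By Hoeffding's inequality, at least $L/4$ of them are irregular with probability at most $\exp(-2L(3/16)^2)\leq e^{-L/15}$. Since $|\cT|\leq T$, there are at most $MT^2$ triples.
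\end{proof}

\subsubsection{Control of the labels}

The criterion gives information only on the rounds of certain groups. The next statement transfers it to all rounds. Put $\ell_t'=\max\big(\ell_t-4K/(\gamma\tau^*),0\big)\in[0,1]$.

\begin{Proposition}\label{prop:labels}
With probability at least $1-e^{-L}$, for all $n\leq T$ and all $\cG\subset[L]$ with $|\cG|\geq L/4$,
\[
\sum_{t=t_0}^n\ell_t'\leq16\sum_{t=t_0}^n\ell_t'\,\one\{\omega_t\in\cG\}+32L.
\]
\end{Proposition}

\begin{proof}
For a fixed $\cG$, the conditional mean of $\ell_t'\one\{\omega_t\in\cG\}$ given the past is at least $\ell_t'/8$. Apply Lemma~\ref{lem:martingale} with $x=2L$, and take a union bound over at most $2^L$ sets.
\end{proof}

\subsubsection{Conclusion: the event $\Omega$}

Let $\Omega=\Omega(t_0,D,\tau^*)$ be the event on which the conclusions of Propositions~\ref{prop:forecast}, \ref{prop:criterion} and~\ref{prop:labels} all hold. By the choice of $L$,
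\begin{equation}\label{eq:Omega}
\bP[\Omega^c]\leq4MT^2e^{-L/15}\leq\frac{4\delta}{5T}.
\end{equation}

\subsection{Deterministic part of the argument}\label{sec:deterministic}

\subsubsection{A lemma on the regret of one round}

For $\tau=1$, the following is the inequality behind inverse gap weighting \cite{AL,FR}, up to constants. We need the same distribution $p_t$ to satisfy it at every level $\tau$.

\begin{Lemma}\label{lem:round}
For every round $t$ and every $\tau\in\cT$,
\[
\ell_t\leq\frac{4K}{\gamma\tau}+\frac\gamma2\sum_aq_t^\tau(a)h_t(a)^2.
\]
\end{Lemma}

\begin{proof}
Write $Q=\sum_aq_t^\tau(a)h_t(a)^2$. For every action $a$,
\[
|h_t(a)|\leq\frac1{\gamma q_t^\tau(a)}+\frac\gamma4q_t^\tau(a)h_t(a)^2\leq\frac K{\gamma\tau}+\Delta_t(a)+\frac{\gamma Q}4.
\]
If $a^*$ maximizes $f^*(x_t,\cdot)$, it follows that
\[
f^*(x_t,a^*)-f^*(x_t,a)=h_t(a^*)-\Delta_t(a^*)+\Delta_t(a)-h_t(a)
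\leq\frac{2K}{\gamma\tau}+2\Delta_t(a)+\frac{\gamma Q}2.
\]
Average over $a\sim p_t$, and use $\sum_ap_t(a)\Delta_t(a)\leq K/\gamma\leq K/(\gamma\tau)$.
\end{proof}

\subsubsection{The guess does not overshoot}

\begin{Lemma}\label{lem:alarm}
Suppose that $D\geq D^*:=72(b+\Gamma+3L)$. On $\Omega$, no alarm is raised.
\end{Lemma}

\begin{proof}
Fix a triple. By \eqref{eq:q} and Proposition~\ref{prop:forecast}, $\sum_gA_g\leq\cE\leq D/6$. By \eqref{eq:regular}, a regular group that objects has $A_g>2D/(3L)$. There are thus at most $L/4$ such groups. Fewer than $L/4$ groups are irregular, so fewer than $L/2$ groups object.
\end{proof}

\subsubsection{The regret before an alarm}

\begin{Lemma}\label{lem:phase}
Let $t_1$ be the round of the first alarm, with $t_1=T$ if there is none. On $\Omega$,
\begin{equation}\label{eq:phase}
\sum_{t=t_0}^{t_1}\ell_t\leq\frac{4K(t_1-t_0+1)}{\gamma\tau^*}
+C\Big(L\gamma\tau^*b+\gamma D+L\gamma\sqrt{N+1}+L(N+1)\Big).
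\end{equation}
\end{Lemma}

\begin{proof}
Round $t_1$ contributes at most $1$, so we may assume $t_1>t_0$. Consider the triple $(n,m^*,\tau^*)$ with $n=t_1-1$. No alarm was raised in round $n$. Hence the set $\cG$ of regular groups that do not object has more than $L/4$ elements.

Let $g\in\cG$. Lemma~\ref{lem:P} gives $B_g\leq\tau^*b$ and $\tr P\leq N+1$, so $\Psi_g\leq70\sqrt{N+1}$. The left inequality in \eqref{eq:regular} then yields
\begin{equation}\label{eq:Ag}
A_g\leq\frac{2D}L+3\tau^*b+280\sqrt{N+1}.
\end{equation}
At most $2(N+1)$ rounds $t\in I_g$ have $\tr P_{tt}>1/2$. For these we use $\ell_t'\leq1$. In the other rounds $P_{tt}\preceq\Id/2$, and Lemma~\ref{lem:round} gives
\[
\ell_t'\leq\frac\gamma2\norm{u_t}_2^2\leq\gamma\inr{u_t,(\Id-P_{tt})u_t}.
\]
Consequently $\sum_{t\in I_g}\ell_t'\leq\gamma A_g+2(N+1)$. We insert \eqref{eq:Ag}, sum over the at most $L$ groups of $\cG$ and apply Proposition~\ref{prop:labels}:
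\[
\sum_{t=t_0}^n\ell_t'\leq32\gamma D+48L\gamma\tau^*b+4480L\gamma\sqrt{N+1}+32L(N+1)+32L.
\]
It remains to use $\ell_t\leq\ell_t'+4K/(\gamma\tau^*)$.
\end{proof}

\subsubsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Put $V=\Gamma+L(N+1)+L^2b$. Since $\Reg\leq T$, we may assume $V\leq T$. Let $\gamma_j=\sqrt{KT/D_j}$, and let $\tau_j$ be the largest $\tau\in\cT$ with $\tau^2L^2b\leq D_j$. It exists because $L^2b\leq T$, and it is not random. Either $\tau_j=1$ or $4\tau_j^2L^2b>D_j$. Hence
\begin{equation}\label{eq:tau}
L\gamma_j\tau_jb\leq\sqrt{KTb}
\qquad\text{and}\qquad
\frac1{\gamma_j\tau_j}\leq\frac{\sqrt{D_j}+2L\sqrt b}{\sqrt{KT}}.
\end{equation}

The event that phase $j$ starts in round $t_0$ depends only on earlier rounds, so it is independent of $\Omega(t_0,D_j,\tau_j)$. When it occurs, phase $j$ agrees with the corresponding unstopped phase up to and including its first alarm. There are at most $T$ phases. By \eqref{eq:Omega}, with probability at least $1-4\delta/5$, the event $\Omega$ holds for every phase that starts. We work on this event.

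By Lemma~\ref{lem:alarm}, every phase that starts has $D_j\leq4D^*\leq864V$. In particular there are at most $1+\log_4(864T)\leq L$ phases. We sum the five terms of \eqref{eq:phase} over them.
\begin{itemize}
\item The lengths of the phases add up to $T$. By \eqref{eq:tau}, the first terms sum to at most $C\sqrt{KTV}$.
\item By \eqref{eq:tau} again, $\sum_jL\gamma_j\tau_jb\leq L\sqrt{KTb}\leq\sqrt{KTV}$.
\item The guesses grow geometrically, so $\sum_j\gamma_jD_j=\sqrt{KT}\sum_j\sqrt{D_j}\leq C\sqrt{KTV}$.
\item Since $\sum_j\gamma_j\leq2\sqrt{KT/L}$, we have $\sum_jL\gamma_j\sqrt{N+1}\leq2\sqrt{KTV}$.
\item The last terms sum to at most $L^2(N+1)$.
\end{itemize}
Thus $\sum_{t\leq T}\ell_t\leq C\sqrt{KTV}+CL^2(N+1)$. By Lemma~\ref{lem:martingale}, $\Reg\leq2\sum_{t\leq T}\ell_t+L$ except with probability $e^{-L}\leq\delta/5$. This proves \eqref{eq:oracle}.

For \eqref{eq:oracle2}, fix $m$ and let $W=1+\Gamma_m+b_m$. Since $N_m\leq\Gamma_m$, \eqref{eq:oracle} gives $\Reg\leq CL\sqrt{KTW}+CL^2W$. We conclude with $\Reg\leq T$ and $\min(T,L^2W)\leq L\sqrt{TW}$.
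\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $L\leq C\log(MT/\delta)$. We may assume $L\leq T$, since otherwise the bound is trivial. Let $f^*=\inr{\theta^*,\phi_m}$ with $d_m=d_*$ and $\norm{\theta^*}_2\leq T$. For the feature map $T^2\phi_m$, the choice $\theta=\theta^*/T^2$ gives $L^2b_m\leq1$. Moreover $N_m\leq d_*$ and $\Gamma_m\leq d_*\log(1+T^5)\leq d_*L$. The first bound now follows from \eqref{eq:oracle}. The second follows from $\min(T,d_*L^2)\leq L\sqrt{d_*T}$.
\end{proof}

\section{Auxiliary lemmas and proof of Proposition~\ref{prop:lower}}\label{sec:technical}

\subsection{The smoothing matrix}

\begin{Lemma}\label{lem:P}
Equation \eqref{eq:P} defines a symmetric matrix with $0\preceq P\preceq\Id$ and $\tr P\leq N_m+1$. The vector $u_t(a)=\sqrt{q_t^\tau(a)}\,h_t(a)$ satisfies $\inr{u,(\Id-P)u}\leq\tau b_m$.
\end{Lemma}

\begin{proof}
Define an operator $\Phi:H_m\to\R^{I_g\times[K]}$ and a vector $z$ by
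\[
(\Phi\theta)_t(a)=\sqrt{q_t^\tau(a)}\,\inr{\theta,\phi_m(x_t,a)},
\qquad
z_t(a)=\sqrt{q_t^\tau(a)}\,\hat f_t(a).
\]
Let $R=(\Id+\Phi\Phi^*/\tau)^{-1}$, so that $0\prec R\preceq\Id$. Minimizing over $\theta$ in \eqref{eq:P} gives $\inr{v-\alpha z,R(v-\alpha z)}$. Minimizing then over $\alpha$ gives
\[
P=(\Id-R)+\frac{Rzz^\top R}{\inr{z,Rz}},
\]
where the last term is absent if $z=0$. Both terms are positive semidefinite. Also $P\preceq\Id$, because the right-hand side of \eqref{eq:P} is nonnegative.

The last term has trace $\inr{z,R^2z}/\inr{z,Rz}\leq1$. Let $w_t=q_t^\tau/\tau$ for $t\in I_g$ and $w_t=0$ otherwise. Then $\Phi^*\Phi/\tau=\Sigma_m(w)$, and $\sum_aw_t(a)\leq1$ by \eqref{eq:q}. Since $\Phi\Phi^*$ and $\Phi^*\Phi$ have the same nonzero eigenvalues, $\tr(\Id-R)\leq N_m$.

Finally, take $v=u$ and $\alpha=-1$ in \eqref{eq:P}. The forecasts cancel, and for every $\theta$,
\[
\inr{u,(\Id-P)u}\leq\sum_{t\in I_g,\,a}q_t^\tau(a)\big(f^*(x_t,a)-\inr{\theta,\phi_m(x_t,a)}\big)^2+\tau\norm\theta^2.
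\]
As $\sum_aq_t^\tau(a)\leq\tau$, the minimum of the right-hand side is at most $\tau b_m$.
\end{proof}

\subsection{Sums and their conditional means}

The next lemma is standard.

\begin{Lemma}\label{lem:martingale}
Let $(X_t)$ be an adapted sequence with values in $[0,1]$, let $\mu_t$ be the conditional mean of $X_t$ given the past, and let $x>0$. Each of the two statements
\[
\sum_{t\leq n}\mu_t\leq2\sum_{t\leq n}X_t+2x\quad\text{for all }n,
\qquad\qquad
\sum_{t\leq n}X_t\leq2\sum_{t\leq n}\mu_t+x\quad\text{for all }n,
\]
holds with probability at least $1-e^{-x}$.
\end{Lemma}

\begin{proof}
For $y\in[0,1]$ we have $e^{-y}\leq1-y/2$ and $e^y\leq1+2y$. Hence $\exp\sum_{t\leq n}(\mu_t/2-X_t)$ and $\exp\sum_{t\leq n}(X_t-2\mu_t)$ are nonnegative supermartingales starting at $1$. Apply Ville's maximal inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

In every instance, action $1$ pays $1/2$ and action $2$ pays a Bernoulli variable with mean $f^*(x_t,2)$. We take $f_0(x,2)=1/4$ for all $x$. For the other members of $F$, the function $f(\cdot,2)$ takes values in $\{0,1\}$. We draw one of them at random, as follows.

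\emph{First setup.} Let $\cX$ be a finite field whose cardinality is the power of $2$ in $[4T^2,8T^2)$, and let the contexts be uniform. Fix $S\subset\cX$ with $|S|=|\cX|/4$. Put $f(x,2)=\one\{\pi(x)\in S\}$, where $\pi$ is a uniformly distributed polynomial of degree less than $n$. Then $|F|\leq|\cX|^n+1\leq(16T^2)^n$. Let $E_t$ be the event that $x_1,\ldots,x_t$ are distinct and that action $2$ was played fewer than $n$ times before round $t$.

\emph{Second setup.} Let $\cX=[n]$, and let the values $f(x,2)$ be independent Bernoulli variables with mean $1/4$. All these functions, and $f_0$, lie in the linear model with features $\phi(x,1)=e_0$ and $\phi(x,2)=e_x$, where $e_0,\ldots,e_n$ is the canonical basis of $\R^{n+1}$. If action $2$ was played $k$ times before round $t$, set $x_t=\min(k+1,n)$. Let $E_t$ be the event that $k<n$.

In both setups, the values of $f(\cdot,2)$ at any $n$ distinct contexts are independent Bernoulli variables with mean $1/4$. The events $E_t$ decrease, and $E_t$ is determined by what the learner has seen before acting in round $t$. On $E_t$, fewer than $n$ values of $f(\cdot,2)$ have been revealed, and $f(x_t,2)$ is not among them. Given the history and the learner's internal randomness, $f(x_t,2)$ is then Bernoulli with mean $1/4$.

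This is also the law of the reward of action $2$ under $f_0$. By induction on $t$, the laws of the history under $f_0$ and under the random $f$ agree on $E_t$. In particular $E_t$ has the same probability under both.

Under $f_0$, each play of action $2$ costs $1/4$, so the expected number of such plays is at most $n/8$. It reaches $n$ with probability at most $1/8$. In the first setup, two contexts coincide with probability at most $T^2/(2|\cX|)\leq1/8$. Hence $\bP[E_t]\geq3/4$.

Under the random $f$ and on $E_t$, the conditional mean of $\max_af(x_t,a)$ is $\frac14+\frac34\cdot\frac12=\frac58$. That of $f(x_t,a_t)$ is at most $\frac12$. The regret of a round is never negative, so the expected regret is at least $\frac34\cdot\frac18\,T=3T/32$. Some $f\in F$ attains at least this average.\qed

\section{Minimax model selection in the nonparametric setup}\label{sec:nonparametric}

Theorem~\ref{thm:oracle} allows infinite-dimensional and incorrect models. For a single model, adaptation to an unknown approximation error was obtained in \cite{FGMZ}. Here the learner also finds the best balance between this error and the complexity. We give two consequences.

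\subsection{Unknown norm}

Let $\phi$ take its values in the unit ball of a Hilbert space, and suppose that $f^*=\inr{\theta^*,\phi}$ with no known bound on $\norm{\theta^*}$. As in \cite{DL}, the models are now the balls of all radii, and the aim is to do as well as with the smallest ball containing $\theta^*$. Let $\Gamma(\lambda)$ be the quantity $\Gamma_m$ for the feature map $\phi/\sqrt\lambda$. We measure the complexity of the ball of radius $\rho$ by
\[
r^2(\rho)=\frac1T\,\inf_{T^{-2}\leq\lambda\leq T}\big\{1+\Gamma(\lambda)+\lambda\rho^2\big\}.
\]

\begin{Theorem}\label{thm:norm}
Run the procedure with the feature maps $\phi/\sqrt{\lambda_i}$, where $\lambda_i=2^{-i}T$ and $0\leq i\leq3\log_2T$. With probability at least $1-\delta$,
\[
\Reg\leq C\sqrt K\,T\,r(\norm{\theta^*})\log(T/\delta).
\]
In particular, if $T^{-1/2}\leq\norm{\theta^*}\leq T^{1/2}$, then $\Reg\leq C\sqrt{K\norm{\theta^*}}\;T^{3/4}\log(T/\delta)$.
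\end{Theorem}

\begin{proof}
The model with index $i$ has $b_i\leq\lambda_i\norm{\theta^*}^2$. Every $\lambda\in[T^{-2},T]$ satisfies $\lambda\leq\lambda_i\leq2\lambda$ for some $i$, and $\Gamma(\cdot)$ is nonincreasing. The first bound thus follows from \eqref{eq:oracle2}. For the second, use $\Gamma(\lambda)\leq T/\lambda$ and take $\lambda=\sqrt T/\norm{\theta^*}$.
\end{proof}

Up to the logarithm, the second bound is the dimension-free rate of \cite{AL,FR}, which is obtained there with a tuning that uses the norm.

\subsection{Unknown smoothness}

Let $\cX=[0,1]^p$ and fix an integer $s\geq1$. For each power of two $k\leq T$, divide $\cX$ into $k^p$ equal cubes. The coordinates of the feature map $\phi_k$ are indexed by a cube, an action and a monomial of degree less than $s$. Such a coordinate vanishes except on that cube and for that action. There it equals the monomial evaluated at $k(x-c)$, where $c$ is the center of the cube.

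\begin{Theorem}\label{thm:smooth}
Suppose that every $f^*(\cdot,a)$ has $\beta$-H\"older norm at most $\Lambda$, where $\beta\in(0,s]$ and $\Lambda>0$ are unknown. Run the procedure with the maps $\phi_k$. With probability at least $1-\delta$,
\[
\Reg\leq C(K,p,s,\Lambda)\,T^{\frac{\beta+p}{2\beta+p}}\log^{3/2}(T/\delta).
\]
\end{Theorem}

\begin{proof}
The constants $C'$ below depend only on $K$, $p$, $s$ and $\Lambda$. The map $\phi_k$ has norm at most $C'$ and dimension at most $C'k^p$, so $\Gamma_k\leq C'k^p\log T$. On each cube, the Taylor polynomial of $f^*(\cdot,a)$ of degree $\lceil\beta\rceil-1$ at the center has error at most $C'k^{-\beta}$ and coefficients at most $C'$. Hence $b_k\leq C'(Tk^{-2\beta}+k^p)$. Apply \eqref{eq:oracle2} with the largest $k\leq T^{1/(2\beta+p)}$.
\end{proof}

For i.i.d.\ contexts, this exponent is minimax even when $\beta$ is known, if no margin condition is imposed \cite{RZ,HKM}. Gur, Momeni and Wager \cite{GMW} showed that the faster rates available under a margin condition cannot in general be attained without knowing $\beta$, and they restored adaptation by assuming self-similarity. Theorem~\ref{thm:smooth} shows that the margin-free rate can be attained adaptively, up to logarithms, with no such assumption.

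\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{AL} N.~Abe and P.~M. Long. Associative reinforcement learning using linear probabilistic concepts. In \emph{ICML}, 1999.

\bibitem{ALNS} A.~Agarwal, H.~Luo, B.~Neyshabur and R.~E. Schapire. Corralling a band of bandit algorithms. In \emph{COLT}, 2017.

\bibitem{Auer} P.~Auer. Using confidence bounds for exploitation-exploration trade-offs. \emph{J. Mach. Learn. Res.}, 3, 2002.

\bibitem{AW} K.~S. Azoury and M.~K. Warmuth. Relative loss bounds for on-line density estimation with the exponential family of distributions. \emph{Mach. Learn.}, 43, 2001.

\bibitem{BHL} Y.~Baraud, S.~Huet and B.~Laurent. Adaptive tests of linear hypotheses by model selection. \emph{Ann. Statist.}, 31, 2003.

\bibitem{BBM} A.~Barron, L.~Birg\'e and P.~Massart. Risk bounds for model selection via penalization. \emph{Probab. Theory Related Fields}, 113, 1999.

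\bibitem{CBL} N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

\bibitem{CMB} N.~Chatterji, V.~Muthukumar and P.~Bartlett. OSOM: a simultaneously optimal algorithm for multi-armed and linear contextual bandits. In \emph{AISTATS}, 2020.

\bibitem{CLRS} W.~Chu, L.~Li, L.~Reyzin and R.~E. Schapire. Contextual bandits with linear payoff functions. In \emph{AISTATS}, 2011.

\bibitem{Cut} A.~Cutkosky, C.~Dann, A.~Das, C.~Gentile, A.~Pacchiano and M.~Purohit. Dynamic balancing for model selection in bandits and RL. In \emph{ICML}, 2021.

\bibitem{DL} R.~Deswarte and G.~Lecu\'e. Minimax regularization. arXiv:1805.06964, 2018.

\bibitem{FGMZ} D.~J. Foster, C.~Gentile, M.~Mohri and J.~Zimmert. Adapting to misspecification in contextual bandits. In \emph{NeurIPS}, 2020.

\bibitem{FKL19} D.~J. Foster, A.~Krishnamurthy and H.~Luo. Model selection for contextual bandits. In \emph{NeurIPS}, 2019.

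\bibitem{FKL20} D.~J. Foster, A.~Krishnamurthy and H.~Luo. Open problem: model selection for contextual bandits. In \emph{COLT}, 2020.

\bibitem{FR} D.~J. Foster and A.~Rakhlin. Beyond UCB: optimal and efficient contextual bandits with regression oracles. In \emph{ICML}, 2020.

\bibitem{GSR} A.~Ghosh, A.~Sankararaman and K.~Ramchandran. Problem-complexity adaptive model selection for stochastic linear bandits. In \emph{AISTATS}, 2021.

\bibitem{GMW} Y.~Gur, A.~Momeni and S.~Wager. Smoothness-adaptive contextual bandits. \emph{Oper. Res.}, 70, 2022.

\bibitem{HKM} Y.~Hu, N.~Kallus and X.~Mao. Smooth contextual bandits: bridging the parametric and nondifferentiable regret regimes. \emph{Oper. Res.}, 70, 2022.

\bibitem{KV} W.~Kong and G.~Valiant. Estimating learnability in the sublinear data regime. In \emph{NeurIPS}, 2018.

\bibitem{KPA} S.~K. Krishnamurthy, A.~M. Propp and S.~Athey. Towards costless model selection in contextual bandits: a bias-variance perspective. In \emph{AISTATS}, 2024.

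\bibitem{LM} G.~Lecu\'e and S.~Mendelson. Learning subgaussian classes: upper and minimax bounds. arXiv:1305.4825, 2013.

\bibitem{MZ} T.~V. Marinov and J.~Zimmert. The Pareto frontier of model selection for general contextual bandits. In \emph{NeurIPS}, 2021.

\bibitem{MS} A.~Mikusheva and L.~Sun. Inference with many weak instruments. \emph{Rev. Econ. Stud.}, 89, 2022.

\bibitem{MK} V.~Muthukumar and A.~Krishnamurthy. Universal and data-adaptive algorithms for model selection in linear contextual bandits. In \emph{ICML}, 2022.

\bibitem{NY} A.~S. Nemirovsky and D.~B. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem{Pac} A.~Pacchiano, M.~Phan, Y.~Abbasi-Yadkori, A.~Rao, J.~Zimmert, T.~Lattimore and C.~Szepesv\'ari. Model selection in contextual stochastic bandit problems. In \emph{NeurIPS}, 2020.

\bibitem{RZ} P.~Rigollet and A.~Zeevi. Nonparametric bandits with covariates. In \emph{COLT}, 2010.

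\bibitem{Vovk} V.~Vovk. Competitive on-line statistics. \emph{Int. Stat. Rev.}, 69, 2001.

\bibitem{ZN} Y.~Zhu and R.~Nowak. Pareto optimal model selection in linear bandits. In \emph{AISTATS}, 2022.

\end{thebibliography}
\end{footnotesize}

\end{document}
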